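\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BHH}{\mathbb{H}^3}
\newcommand{\Si}{S^2_\infty}
\newcommand{\PI}{\partial_\infty}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Non-Proper Area Minimizing Surfaces in $\BHH$]{Non-Proper Area Minimizing Surfaces with Arbitrary Topology in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real analytic Jordan curve at infinity of $\BHH$ which bounds a complete embedded area minimizing surface of every open orientable topological type. None of these surfaces is proper. In particular, a least area plane asymptotic to a smooth Jordan curve need not be properly embedded. The main tool is a covering principle for area minimizing surfaces. We also show that for every $0\leq H<1$, every open orientable surface has a complete nonproper embedding in $\BHH$ as a minimizing $H$-surface.
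\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the topology and the properness of complete area minimizing surfaces in $\BHH$. Anderson proved that every Jordan curve in the sphere at infinity $\Si$ bounds a properly embedded area minimizing surface \cite{A1}, \cite{A2}. If the curve is smooth, this surface has finite topology by Hardt and Lin \cite{HL}. Tonegawa extended both results to surfaces of constant mean curvature $H<1$ ($H$-surfaces) \cite{To}. Mart\'in and White showed that, as the asymptotic boundary varies, every open orientable surface occurs as a properly embedded area minimizing surface \cite{MW}. Coskunuzer studied the same problem for $H$-surfaces \cite{Co3}.

The embedded Calabi--Yau problem asks when a complete embedded surface must be proper. In $\BR^3$, finite topology is enough, by Colding and Minicozzi for minimal surfaces \cite{CM} and by Meeks and Tinaglia for $H$-surfaces \cite{MT}. In $\BHH$ it is not. There are nonproper minimal planes \cite{Co2}, nonproper stable $H$-planes which spiral between two catenoids \cite{CMT}, and nonproper minimal surfaces of any topological type \cite{Co3}. Two existence questions are left open in \cite[Section 6]{Co3}. {\em Are there nonproperly embedded area minimizing surfaces of arbitrary topology? Are there nonproperly embedded $H$-surfaces of arbitrary topology for $0<H<1$?}

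In all these examples the asymptotic boundary accumulates on itself. For a Jordan curve, properness has been the expected behavior. The issue arose with Gabai's laminations by least area planes \cite{Ga}. Soma proved that a properly embedded least area plane always exists \cite{So}, and \cite{Co1} states that every embedded least area plane asymptotic to a Jordan curve with a smooth point is proper. Our main result shows that properness fails even for analytic curves, and in every topological type at once.

\begin{thm}\label{main}
There is a real analytic Jordan curve $\Gamma\subset\Si$ with the following property. Every open connected orientable surface is diffeomorphic to a complete, nonproperly embedded, area minimizing surface $\Sigma\subset\BHH$ with $\PI\Sigma=\Gamma$. Such curves are dense among Jordan curves in the uniform topology.
\end{thm}

Here $\PI\Sigma$ is the set of limit points of $\Sigma$ in $\Si$. As usual in this subject, {\em embedded} means injectively immersed. If the inclusion is also a homeomorphism onto its image, we say {\em topologically embedded}.

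\begin{cor}\label{plane}
The curve $\Gamma$ bounds a complete, topologically embedded, area minimizing plane which is not proper.
\end{cor}

With this meaning of $\PI\Sigma$, the corollary is a counterexample to the statement of \cite{Co1} (See Final Remarks). If the asymptotic boundary is not prescribed, we get topological embeddings for all types and all $H$. This answers both questions above.

\begin{thm}\label{mainH}
Let $0\leq H<1$. Every open connected orientable surface is diffeomorphic to a complete, topologically embedded, nonproper minimizing $H$-surface in $\BHH$.
\end{thm}

The method is as follows. In \cite{MW} and \cite{Co3}, topology is added by attaching bridges, and each bridge changes the curve. We keep the curve fixed and pass to covering spaces. First, we find a curve which bounds two area minimizing surfaces $L$ and $L'$ of genus at least $3$, with a very thin region between them. We do this by twisting a curve near one point like a barely unstable helicoid. Next, given a homomorphism $\pi_1(L)\to\BZ$, we find a calibrated surface in this region which is an infinite cyclic cover of $L$. Consecutive sheets of the new surface bound a thinner region, and we repeat the step there. In the limit we reach any subgroup in a class which is large enough to contain all topological types.

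A single step of this process is an analogue of the heteroclinic minimizers of Morse and Bangert \cite{Ba}. We obtain it from the duality between minimizers and calibrations, which goes back to Federer \cite{Fe}. The idea of finding all surfaces among the leaves of foliated interval bundles is due to Cantwell and Conlon \cite{CC}.

Section 2 collects the basic facts. Section 3 proves the covering principle. In Section 4, we construct $\Gamma$ and prove Theorem \ref{main} and Corollary \ref{plane}. Section 5 proves Theorem \ref{mainH}, and Section 6 contains some remarks. The analysis of helicoids is postponed to the appendix.

\section{Preliminaries}

Fix $0\leq H<1$. An $H$-surface is oriented by a unit normal $N$ so that its mean curvature vector is $HN$. We write $|T|$ for area.

\begin{defn}
An oriented immersed surface $\Sigma$ is a {\em minimizing $H$-surface} if
$$|T|\leq |T'|+2H\,\mathrm{Vol}(T'-T)$$
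for every compact subsurface $T\subset\Sigma$ and every compactly supported integral current $T'$ with $\partial T'=\partial T$. Here $\mathrm{Vol}$ is the signed volume of the $3$-chain bounded by $T'-T$. When $H=0$, we call $\Sigma$ {\em area minimizing}.
\end{defn}

In particular, an area minimizing plane is a least area plane.

Let $\Omega\subset\Si$ be a domain bounded by finitely many disjoint Jordan curves. A {\em minimizer for $\Omega$} is an open set $E\subset\BHH$ which minimizes $|\partial E|+2H\,\mathrm{Vol}(E)$ under compact changes, which fills $\BHH$ near each point of $\Omega$, and which is empty near each point of the exterior of $\Omega$. We orient $\partial E$ by the outward normal. We write $\Omega_j\to\Omega$ if each compact subset of $\Omega$ is eventually in $\Omega_j$, and likewise for the exteriors.

The following facts are standard. See \cite{A1}, \cite{HL}, \cite{To} and \cite[Section 2]{Co3}, and see \cite{Ma} for interior regularity and compactness.

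\begin{lem}\label{facts}
{\bf i.} Minimizers exist. Their boundaries are smooth $H$-surfaces without compact components. For a round disk the minimizer is unique, and it is bounded by an equidistant surface (a {\em cap}).

{\bf ii.} If $\ov\Omega\subset\Omega'$, every minimizer for $\Omega$ lies in every minimizer for $\Omega'$.

{\bf iii.} Any sequence of minimizers has a subsequence whose boundaries converge smoothly with multiplicity one on compact sets. If $\Omega_j\to\Omega$, a limit of minimizers for $\Omega_j$ is a minimizer for $\Omega$.

{\bf iv.} If $\partial\Omega$ is smooth, then $\partial E\cup\partial\Omega$ is a smooth compact surface in the closed ball, and it meets $\Si$ at the constant angle $\arccos H$.
\end{lem}

Approximating $\Omega$ from inside and from outside gives a smallest minimizer $E^-(\Omega)$ and a largest minimizer $E^+(\Omega)$. Both are invariant under the isometries which preserve $\Omega$. In a strictly nested family of domains the open sets $E^+\setminus\ov{E^-}$ are disjoint, so all but countably many members have a unique minimizer. We define the {\em width}
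$$w(\Omega)=\sup\{\mathrm{dist}(x,E^-(\Omega))\ |\ x\in E^+(\Omega)\}.$$
When $H=0$, the set $\ov{E^+}\setminus E^-$ lies in the convex hull of $\partial\Omega$.

\begin{lem}\label{decay}
Let $H=0$, and let $\Gamma=\partial\Omega$ be a smooth Jordan curve. Then $E^+\setminus E^-$ has finite volume, and the boundaries of two minimizers for $\Omega$ are equal or disjoint.
\end{lem}

\begin{proof}
Use the upper half space model with height $z$ and $\infty\notin\Gamma$. By Lemma \ref{facts}, the boundary of a minimizer is connected, and near $\Gamma$ it is a smooth horizontal graph over $\Gamma\times[0,z_0)$. The minimal surface equation determines this graph up to $O(z^3)$. So for two minimizers $E,E'$, the set $E\triangle E'$ meets the horosphere of height $z$ in hyperbolic area $O(z)$. This gives finite volume. It also shows that the usual exchange argument, cut off at height $z$, has an error which tends to $0$. Hence $E\cap E'$ is a minimizer, and the strong maximum principle applies.
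\end{proof}

\begin{defn}
A {\em calibration} is a measurable vector field $X$ on $\BHH$ with $|X|\leq1$ and $\mathrm{div}\,X=-2H$ as a distribution. It {\em calibrates} an oriented surface $\Sigma$ if its normal trace on $\Sigma$ is $1$. That is, whenever a piece of $\Sigma$ bounds a region $A$ in a small ball, with $N$ pointing out of $A$,
\begin{equation}\label{green}
\int_A (X\cdot\nabla\zeta-2H\zeta)=\int_\Sigma\zeta
\end{equation}
for all Lipschitz $\zeta$ supported in the ball.
\end{defn}

\begin{lem}\label{calmin}
A calibrated surface is a minimizing $H$-surface.
\end{lem}

\begin{proof}
Average $X$ over isometries near the identity with a smooth density. This gives smooth calibrations $X_j$ which converge weakly to $X$. By \eqref{green} and $|X_j|\leq1$, we have $\int_TX_j\cdot N\to|T|$. By the divergence theorem, $|T'|\geq\int_{T'}X_j\cdot N=\int_TX_j\cdot N-2H\,\mathrm{Vol}(T'-T)$.
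\end{proof}

\begin{lem}\label{calexist}
If $E_0\subset E_1$ are minimizers with disjoint boundaries, then some calibration calibrates both $\partial E_0$ and $\partial E_1$.
\end{lem}

\begin{proof}
Let $R$ be one of the regions $E_0$, $E_1\setminus\ov{E_0}$, $\BHH\setminus\ov{E_1}$. On $\partial R$, put $\sigma=1$ where $N$ points out of $R$ and $\sigma=-1$ elsewhere. Let $I(\zeta)=\int_{\partial R}\sigma\zeta+2H\int_R\zeta$.

For a bounded smooth set $A$, we claim that $|I(1_A)|\leq|\partial A\cap R|$. In the middle region, this follows by removing $A\cap R$ from $E_1$ and by adding it to $E_0$. In the other two regions, one inequality follows in the same way. The other one is trivial in $E_0$, and outside $E_1$ it follows from the isoperimetric inequality $2\,\mathrm{Vol}\leq\mathrm{Area}$.

By the coarea formula, $|I(\zeta)|\leq\int_R|\nabla\zeta|$ for $\zeta\in C^\infty_c(\BHH)$. The Hahn--Banach theorem gives $X$ on $R$ with $|X|\leq1$ and $\int_RX\cdot\nabla\zeta=I(\zeta)$. The three fields together form the calibration.
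\end{proof}

\section{A Covering Principle for Area Minimizing Surfaces}

In this section and the next, $H=0$. By Lemma \ref{facts}.iii, there is a universal $r_0>0$ such that the boundary $L$ of any minimizer has an embedded tubular neighborhood $L\times(-r_0,r_0)$. For connected $L$, we put
$$\Pi=\pi_1(L),\qquad \N=\wt L\times(-r_0,r_0),$$
where $\wt L$ is the universal cover. We give $\N$ the hyperbolic metric, and we denote its last coordinate by $s$. Vector fields on $\BHH$ lift to $\Pi$-invariant fields on $\N$.

We also fix a universal $r\in(0,r_0/4)$ with the following property.

\smallskip
\noindent $(*)$ \ {\em Let $\{s>r\}\subset A\subset\{s>0\}$, and let $A$ minimize perimeter in all balls of radius $r_0/2$ centered on $\{s=0\}$. Then $A=\{s>u\}$ for a smooth function $u$ on $\wt L$ with $|\nabla u|\leq1$.}
\smallskip

\noindent Such an $r$ exists by compactness. Indeed, as $r\to0$, the sets $A$ and $\{s>0\}$ have the same pointed limits, and their boundaries converge smoothly with multiplicity one.

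Let $\Gamma=\partial\Omega$ be a smooth Jordan curve with $w(\Omega)\leq r$, and let $L=\partial E^-(\Omega)$. By $(*)$, $\partial E^+(\Omega)$ is the graph of a function $0\leq d\leq r$ on $L$. A {\em sheet} is the graph in $\N$ of a smooth function $u$ on $\wt L$ with $0\leq u\leq d$ and $|\nabla u|\leq1$. We also regard a sheet as an immersed surface in $\BHH$, oriented towards increasing $s$.

\begin{defn}
We call $\Omega$ {\em bistable} if $w(\Omega)\leq r$ and some open ball $B\subset E^+\setminus\ov{E^-}$ is disjoint from all area minimizing sheets.

A subgroup $\Lambda\leq\Pi$ is {\em accessible} if, for every subgroup $K$ with $\Lambda\subsetneq K\subset\Pi$, there is a surjection $\phi:K\to\BZ$ which vanishes on $\Lambda$ and is represented by a bounded closed $1$-form on $\wt L/K$.
\end{defn}

\begin{thm}[A Covering Principle]\label{cover}
Let $\Omega$ be bistable, and let $\Lambda$ be accessible. Then there is a complete embedded area minimizing surface $\Sigma$ which is diffeomorphic to $\wt L/\Lambda$ and has $\PI\Sigma=\Gamma$. If $\Lambda$ has infinite index, $\Sigma$ is not proper.
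\end{thm}

We need some properties of calibrated sheets. Let $X$ be a calibration. For a bounded $V\in BV_{loc}(\N)$ and $0\leq\zeta\in C^1_c(\N)$, put
$$e_X(V,\zeta)=\int\zeta\,|DV|+\int V\,X\cdot\nabla\zeta .$$
For smooth $V$ this equals $\int\zeta(|\nabla V|-X\cdot\nabla V)$, so $e_X\geq0$ by approximation. We call $V$ {\em calibrated} if $e_X(V,\cdot)=0$. A sheet $u$ is calibrated exactly when the indicator function of $\{s>u\}$ is.

\begin{lem}\label{sheets}
{\bf i.} Let $0\leq V_j\leq1$, let $V_j\to V$ in $L^1_{loc}$, and let $X_j\to X$ weakly$^*$. If $e_{X_j}(V_j,\zeta)\to0$ for all $\zeta$, then $X$ calibrates $V$.

{\bf ii.} Let $0\leq V\leq1$ be calibrated, with $V=0$ on $\{s<0\}$ and $V=1$ on $\{s>d\}$. Then for $0<t<1$, the set $\{V>t\}$ is the region above a calibrated sheet.

{\bf iii.} Two sheets calibrated by the same $X$ are equal or disjoint.
\end{lem}

\begin{proof}
Part (i) is the lower semicontinuity of total variation.

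For (ii), the coarea formula shows that $\{V>t\}$ is calibrated for almost every $t$, and hence for every $t$ by (i). A calibrated set minimizes perimeter, as one sees by taking $\zeta=1$ wherever a competitor differs from it. Now apply $(*)$.

For (iii), let $A$ and $A'$ be the regions above the two sheets. We have
$$e_X(1_{A\cap A'},\zeta)+e_X(1_{A\cup A'},\zeta)\leq e_X(1_A,\zeta)+e_X(1_{A'},\zeta)=0.$$
So $A\cap A'$ is bounded by a smooth minimal sheet, and the strong maximum principle applies.
\end{proof}

Assume that $\Omega$ is bistable, and fix a lift $\wt B\subset\N$ of $B$. By Lemma \ref{calmin}, no calibrated sheet meets a lift of $B$. A {\em gap} is a region $G=\{u<s<v\}$ such that
\begin{itemize}
\item $u<v$ are sheets calibrated by a common calibration,
\item $\wt B\subset G$,
\item for each $g\in\Pi$, either $gG=G$ or $gG\cap G=\emptyset$.
\end{itemize}
The {\em group} of $G$ is its stabilizer in $\Pi$. By Lemma \ref{calexist}, $\{0<s<d\}$ is a gap with group $\Pi$. The next lemma is the main step.

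\begin{lem}\label{split}
Let $G$ be a gap with group $K$. Let $\phi:K\to\BZ$ be a surjection represented by a bounded closed $1$-form $\alpha$, and let $\phi(\tau)=1$. Then there is a gap $G'\subset G$ with group $\ker\phi$. The upper sheet of $G'$ is the lower sheet of $\tau G'$.
\end{lem}

\begin{proof}
Let $X$ calibrate the sheets $u<v$ of $G$. The quotient $Q=G/K$ is an open subset of $E^+\setminus E^-$, so it has finite volume by Lemma \ref{decay}. Pull $\alpha$ back to $\N$.

\step{Step 1: A new calibration.}
Let $\mathcal W$ be the space of $K$-invariant $C^1$ functions on $\N$ with bounded gradient, and put
$$m=\inf_{f\in\mathcal W}\int_Q\big(|\alpha+df|-df(X)\big)\ \geq\ \int_Q\alpha(X).$$
Since $\alpha$ is not exact on $Q$, the formula $t\alpha+df\mapsto tm+\int_Qdf(X)$ defines a linear functional on a space of integrable $1$-forms on $Q$. It is bounded above by the $L^1$ norm. For $t>0$ this is the definition of $m$, and for $t\leq0$ it follows from $m\geq\int_Q\alpha(X)$ and $|X|\leq1$. By the Hahn--Banach theorem, there is a field $Y$ on $Q$ with
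$$|Y|\leq1,\qquad\int_Q\alpha(Y)=m,\qquad\int_Qdf(Y)=\int_Qdf(X)\quad\text{for all }f\in\mathcal W.$$

Put $Y=X$ on $\BHH\setminus Q$. Test functions on $\BHH$ lift to elements of $\mathcal W$, so $Y$ is a calibration. Summing the $K$-translates of $\zeta\in C^1_c(\N)$ also gives an element of $\mathcal W$. Hence $\int_G(Y-X)\cdot\nabla\zeta=0$, and the same holds on each $gG$. Each $gG$ lies on one side of the sheet $u$, and on one side of $v$. Therefore $Y$ also calibrates $u$ and $v$.

Let $\beta_j=\alpha+df_j$ be a minimizing sequence for $m$. By the choice of $Y$,
\begin{equation}\label{slack}
\int_Q\big(|\beta_j|-\beta_j(Y)\big)\to0 .
\end{equation}

\step{Step 2: A new sheet.}
Write $\beta_j=dU_j$ on $\N$, so that $U_j\circ k=U_j+\phi(k)$ for $k\in K$. Define $V_j=0$ below $u$, $V_j=1$ above $v$, and
$$V_j=\min\{\max\{U_j,0\},1\}\quad\text{on }G.$$
We choose the additive constant in $U_j$ so that $V_j$ has mean value $1/2$ on $\wt B$. The function $V_j$ is invariant under $\ker\phi$. Moreover, if $V_j(x)>0$ then $V_j(\tau x)=1$, that is,
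\begin{equation}\label{shift}
V_j\cdot(1-V_j\circ\tau)=0 .
\end{equation}

The jumps of $V_j$ across $u$ and $v$ are nonnegative, and $Y$ has normal trace $1$ on these sheets. So when we integrate by parts, the jump terms cancel, and
$$e_Y(V_j,\zeta)=\int_G\zeta\big(|dV_j|-dV_j(Y)\big)\leq\int_G\zeta\big(|\beta_j|-\beta_j(Y)\big).$$
This tends to $0$ by \eqref{slack}. In particular $\int\zeta|DV_j|\leq\int|\nabla\zeta|+o(1)$. Hence a subsequence converges in $L^1_{loc}$ and almost everywhere to a function $V$. By Lemma \ref{sheets}, $V$ is calibrated by $Y$, and each $\{V>t\}$ is the region above a calibrated sheet. None of these sheets meets $\wt B$. So $V$ is constant on $\wt B$, and the constant is $1/2$.

Let $h_0$ be the sheet which bounds $A=\{V>3/4\}$, and let $h_n$ be its translate by $\tau^n$. All $h_n$ lie between $u$ and $v$, and they are invariant under $\ker\phi$. The ball $\wt B$ lies below $h_0$. Since $V$ satisfies \eqref{shift}, we have $\tau A\subset A$ and $\tau\wt B\subset A$. So $h_{n-1}\leq h_n$, and $\wt B$ lies above $h_{-1}$. By Lemma \ref{sheets}.iii, $h_{n-1}<h_n$ for all $n$.

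Put $G'=\{h_{-1}<s<h_0\}$. An element $k\in K$ with $\phi(k)=n$ maps $G'$ onto $\{h_{n-1}<s<h_n\}$. An element outside $K$ moves all of $G$ off itself. Thus $G'$ is a gap with group $\ker\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Consider the gaps whose group contains $\Lambda$, ordered by inclusion. We claim that every chain has a lower bound.

Let $u$ be the supremum of the lower sheets of the chain, and let $v$ be the infimum of its upper sheets. By equicontinuity, the chain contains a decreasing sequence $G_j$ whose sheets converge to $u$ and $v$. A subsequence of the calibrations converges weakly$^*$. By Lemma \ref{sheets}, the limit calibrates $u$ and $v$. The ball $\wt B$ lies between them, so $u<v$. If $g\in\Pi$ does not move $G=\{u<s<v\}$ off itself, then $g$ preserves each $G_j$, and hence preserves $G$. So $G$ is a $\Lambda$-invariant gap, and the claim follows.

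By Zorn's lemma, there is a minimal gap $G=\{u<s<v\}$. Its group is exactly $\Lambda$. Otherwise, accessibility and Lemma \ref{split} would give a smaller one.

If $g\in\Pi$ maps the sheet $u$ to a sheet which meets $u$, then $g$ preserves $u$ by Lemma \ref{sheets}.iii. Then $gG$ meets $G$, so $g\in\Lambda$. Hence the sheet $u$ descends to an injective immersion of $\wt L/\Lambda$. Its image $\Sigma$ is area minimizing by Lemma \ref{calmin}. The projection $\Sigma\to L$ is a covering map which distorts lengths by a bounded factor and moves points by at most $r$. So $\Sigma$ is complete and $\PI\Sigma=\Gamma$. If $\Lambda$ has infinite index, $\Sigma$ meets a compact normal segment of $L$ transversally in infinitely many points, so it is not proper.
\end{proof}

\section{The Construction of Area Minimizing Surfaces with a Fixed Boundary}

To apply the covering principle, we need enough accessible subgroups, and we need a bistable domain.

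\subsection{The subgroups}

\begin{lem}\label{groups}
Let $L$ be the interior of a compact orientable surface $\ov L$ of genus $g\geq3$ with one boundary circle. Give $L$ a metric which dominates a smooth metric on $\ov L$. For every open connected orientable surface $S$, there is an accessible subgroup $\Lambda\leq\pi_1(L)$ of infinite index with $\wt L/\Lambda\simeq S$.
\end{lem}

\begin{proof}
The surface $\ov L$ is a thickening of a rose $R$ with petals $a_1,b_1,\dots,a_g,b_g$. The outgoing $(+)$ and incoming $(-)$ half-edges have the cyclic order
$$a_1^+,b_1^+,a_1^-,b_1^-,\ a_2^+,b_2^+,a_2^-,b_2^-,\ \dots$$
Let $R_K$ be the cover of $R$ which belongs to a subgroup $K$. A cocycle on $R_K$ with values $0$ and $1$ is represented by a bounded closed $1$-form on $\wt L/K$. To see this, fix a closed form on $\ov L$ supported in each band, and add the appropriate lifts.

Let $\Pi_0$ be the kernel of the map onto the free group $\langle b_2,b_3\rangle$ which kills the other generators. Then $R_{\Pi_0}$ is the Cayley tree of $\langle b_2,b_3\rangle$, with a loop for each of the other generators at every vertex.

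\step{Step 1:} {\em If $Z\subset R_{\Pi_0}$ is a connected subgraph containing the base vertex, then $\Lambda=\pi_1(Z)$ is accessible.}

Let $K\supsetneq\Lambda$. If $K\subset\Pi_0$, then $Z$ lifts to a subgraph of $R_K$. Extend a maximal tree of $Z$ to a maximal tree of $R_K$. Since $K\neq\Lambda$, some edge lies neither in this tree nor in $Z$. Counting the signed passages through this edge gives $\phi$.

If $K\not\subset\Pi_0$, the image of $K$ in $\langle b_2,b_3\rangle$ is nontrivial. So the quotient of the Cayley tree by this image has a nonseparating edge. Counting the passages through it gives $\phi$, which vanishes on $\Lambda\subset\Pi_0$. In both cases, the cocycle on $R_K$ has values $0$ and $1$.

\step{Step 2:} {\em The graph $Z$ can be chosen so that $\wt L/\Lambda\simeq S$.}

Take a simple exhaustion $S_1\subset S_2\subset\cdots$ of $S$ \cite{FMM}. Thus $S_1$ is a disk, and $S_{n+1}$ is obtained by attaching one piece along each boundary circle of $S_n$. At most one piece is not an annulus, and that piece is a pair of pants or a torus with two holes.

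We build finite subgraphs $Z_n$ whose thickenings are copies of $S_n$. For each boundary circle of the thickening, we keep an unused outgoing edge labeled $b_2$ or $b_3$ which crosses that circle and leads to a new vertex. Let $Z_1$ be the base vertex. To attach a nonannular piece along a circle $C$, add the unused edge of $C$, and let $x$ be its endpoint.
\begin{itemize}
\item For a pair of pants, add the loop $a_2$ at $x$. It separates $b_2^+$ from $b_3^+$. So $C$ splits into two circles, each with an unused edge.
\item For a torus with two holes, add the loops $a_1$ and $b_1$ at $x$. The genus increases by one, and $C$ remains a single circle with the unused edge $b_2^+$.
\end{itemize}
Let $Z=\bigcup Z_n$. The graph $R_\Lambda$ is $Z$ with trees attached. Exhaust it by the graphs $Z_n$ with finite parts of these trees attached. Attaching a finite tree only enlarges the thickening by a collar. So, after shrinking them slightly, the thickenings exhaust $\wt L/\Lambda$ with the same pieces, attached in the same pattern, as the $S_n$. Hence $\wt L/\Lambda\simeq S$. The index is infinite because $\Lambda\subset\Pi_0$.
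\end{proof}

\subsection{The curve}

We use the model $\BC\times(0,\infty)$ of $\BHH$, with points $(\xi,z)$, and we put $p=(0,1)$. The following local model is constructed in the appendix.

\begin{lem}\label{twist}
There is a domain $\Omega_*$, bounded by a smooth Jordan curve in $\Si$, with the following properties.

{\bf i.} $\Omega_*$ agrees with $\{\mathrm{Im}\,\xi>0\}$ outside a bounded set, and $-\Omega_*$ is the exterior of $\Omega_*$.

{\bf ii.} $w(\Omega_*)<r$, and the boundary of every minimizer for $\Omega_*$ is a plane.

{\bf iii.} The point $p$ lies in $E^+(\Omega_*)\setminus\ov{E^-(\Omega_*)}$, and it lies on the boundary of no minimizer.
\end{lem}

\begin{thm}\label{curve}
Every Jordan curve in $\Si$ is a uniform limit of real analytic Jordan curves $\partial\Omega$ such that $\Omega$ is bistable and $\partial E^-(\Omega)$ has genus at least $3$.
\end{thm}

\begin{proof}
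It is enough to approximate a smooth curve $C\subset\BC$.

\step{Step 1: Adding genus.}
The bridge construction of \cite{MW} gives a smooth Jordan curve $C'$ with a unique minimizer, whose boundary has genus $3$. Place $C'$ through $\infty$, asymptotic to the real axis. Place $C$ through $0$, tangent to the real axis. Replace the part of $C$ in $\{|\xi|\leq\sqrt\delta\}$ by the corresponding part of $\delta C'$, and interpolate in $\{\sqrt\delta\leq|\xi|\leq2\sqrt\delta\}$.

After scaling by $1/\delta$, these curves converge to $C'$. So for small $\delta$, all their minimizers have boundaries of genus at least $3$. The same holds for nearby parallel curves, and almost all of those have a unique minimizer.

Thus we may assume that $C=\partial\Omega_0$, where $\Omega_0$ is bounded and has a unique minimizer, with boundary of genus at least $3$. We normalize again so that $C$ is tangent to the real axis at $0$, with $\Omega_0$ on the upper side.

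\step{Step 2: Inserting the twist.}
Let $F$ be a local diffeomorphism at $0$, with $F(0)=0$ and $dF(0)=\mathrm{id}$, which maps the upper half plane to $\Omega_0$. For small $\delta$, let $\Omega_\delta$ be $F(\delta\Omega_*)$ near $0$ and $\Omega_0$ elsewhere. We make its boundary real analytic by a perturbation so small that it affects none of the limits below.

Let $\Omega_{\delta,\lambda}$ be the set where the signed Euclidean distance to $\Omega_\delta$ is less than $\delta\lambda$. For small $|\lambda|$, uniformly in $\delta$, its boundary is an analytic Jordan curve. Choose $\varrho>0$ so that the closed ball of radius $2\varrho$ about $p$ meets the boundary of no minimizer for $\Omega_*$. Let $B_\delta$ be the hyperbolic ball of radius $\varrho$ about $\delta p$. We claim that there are $\lambda_0,\delta_0>0$ such that for $|\lambda|\leq\lambda_0$ and $\delta\leq\delta_0$:

\smallskip
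(a) $w(\Omega_{\delta,\lambda})\leq r$, and $L=\partial E^-(\Omega_{\delta,\lambda})$ has genus at least $3$;

(b) $B_\delta$ meets no boundary of a minimizer and no area minimizing sheet.
\smallskip

Suppose that one of these fails along a sequence $(\delta_j,\lambda_j)\to(0,0)$, and write $\Omega_j$ for the domains. We have $\Omega_j\to\Omega_0$ and $\delta_j^{-1}\Omega_j\to\Omega_*$. By Lemma \ref{facts}.iii, this proves the statements about the genus and about boundaries of minimizers.

For the width, let $x_j=(\xi_j,z_j)\in E^+(\Omega_j)$ have distance at least $r$ from $E^-(\Omega_j)$. Since $x_j$ is in the convex hull, $\xi_j$ is within Euclidean distance $z_j$ of $\partial\Omega_j$. Move $x_j$ to $p$ by a translation and a dilation, and pass to a subsequence.
\begin{itemize}
\item If $x_j$ stays in a compact set, the domains converge to a copy of $\Omega_0$.
\item If $x_j/\delta_j$ stays in a compact set, they converge to a copy of $\Omega_*$.
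\item Otherwise $z_j\to0$, and $z_j/\delta_j\to0$, or $z_j/\delta_j\to\infty$, or $|\xi_j|/\delta_j\to\infty$. Then they converge to a half plane.
\end{itemize}
By Lemma \ref{facts}.iii, the limit domain has width at least $r$. This is false in all three cases.

Finally, suppose that area minimizing sheets $u_j$ meet $B_{\delta_j}$. After scaling by $1/\delta_j$, the surfaces $L_j$ subconverge to the boundary $M$ of a minimizer for $\Omega_*$. Since $M$ is a plane, larger and larger disks in $L_j$ converge to $M$. Lift these disks to $\wt L_j$ at the points over which $u_j$ meets the ball. Over the lifted disks, $u_j$ subconverges to a single valued normal graph $M'$ over $M$, of height at most $r$. The surface $M'$ is area minimizing, so it bounds a minimizer for $\Omega_*$. But $M'$ comes within distance $\varrho$ of $p$. This contradiction proves the claim.

\step{Step 3: Choosing $\lambda$.}
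As $\delta\to0$, the domains $\delta^{-1}\Omega_{\delta,\lambda_0}$ converge to the Euclidean $\lambda_0$-neighborhood $\Omega'$ of $\Omega_*$. For small $\eta>0$, the M\"obius map $g(\xi)=\xi/(1-i\eta\xi)$ takes $\ov{\Omega_*}$, including the point $\infty$, into $\Omega'$. By Lemma \ref{facts}.ii, every minimizer for $\Omega'$ contains $gE^+(\Omega_*)$, and hence contains $p$.

So for small $\delta$, every minimizer for $\Omega_{\delta,\lambda_0}$ contains $B_\delta$. By the symmetry of $\Omega_*$, every minimizer for $\Omega_{\delta,-\lambda_0}$ is disjoint from $B_\delta$. Fix such a $\delta$. Consider the set of $\lambda$ for which some minimizer contains $B_\delta$, and the set of $\lambda$ for which some minimizer is disjoint from $B_\delta$. Both are closed and nonempty, and by (b) they cover $[-\lambda_0,\lambda_0]$. So they have a common point $\lambda$. For this $\lambda$, we have $B_\delta\subset E^+\setminus\ov{E^-}$, and $\Omega_{\delta,\lambda}$ is bistable.
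\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Gamma=\partial\Omega$ from Theorem \ref{curve}. By Lemma \ref{facts}, $L=\partial E^-(\Omega)$ satisfies the hypotheses of Lemma \ref{groups}. Given $S$, apply Theorem \ref{cover} to the subgroup provided by that lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
By Step 1 of Lemma \ref{groups}, the cyclic group $\langle a_1\rangle$ is accessible. So the proof of Theorem \ref{cover} gives a gap with this group. Apply Lemma \ref{split} once more, with $\tau=a_1$. We get a gap $G'$ with trivial group. Its upper sheet projects injectively to a complete nonproper area minimizing plane asymptotic to $\Gamma$. This sheet has $G'$ on one side and $\tau G'$ on the other, and none of its translates enters these two regions. Hence the plane is topologically embedded.
\end{proof}

\section{Non-Properly Embedded Minimizing $H$-Surfaces}

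In this section $0\leq H<1$, and we use the ball model. We again construct covers of a fixed surface $L$. This time different sheets have different asymptotic boundaries, and they belong to a foliation. Let $\J=\Delta+|A|^2-2$ be the Jacobi operator.

\subsection{A strictly stable base surface}

\begin{lem}\label{base}
There is a domain $\Omega$, the complement of three disjoint closed round disks, which has a unique minimizer $E$. The surface $L=\partial E$ is connected, and it carries a function $\omega$, bounded in $C^2$, with $\inf\omega>0$ and $\sup\J\omega<0$.
\end{lem}

\begin{proof}
Take three disjoint disks $D_i$ which are pairwise almost tangent. Let $\Omega_t$ be the complement of the disks obtained by decreasing their spherical radii by a small $t\geq0$. Choose minimizers $E_t$, which increase with $t$.

\step{Step 1:} {\em $\partial E_t$ is connected.}

Let $O_i$ be the open neighborhood of radius $\tanh^{-1}H$ of the half space over the $i$th disk. For $H=0$, it is the open half space. By Lemma \ref{facts}, $E_t$ is disjoint from each $O_i$. If $\partial E_t$ is not connected, some component is asymptotic to just one circle, say the first. By the maximum principle with the coaxial caps, this component is $\partial O_1$.

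Let $x\in\partial O_1$ lie on the common axis of the first two circles. If $H>0$, then $x\in O_2$ because the disks are almost tangent, and this is impossible. If $H=0$, the part of the unit ball about $x$ outside $O_1\cup O_2$ has very small volume. This contradicts the density estimate for minimizers \cite{Ma}.

\step{Step 2:} {\em For almost every $t$, $E_t$ is the unique minimizer, and $L=\partial E_t$ has a positive Jacobi field $J$ which tends to $\infty$ at infinity.}

Choose $t$ at which the monotone functions $\mathrm{Vol}(E_t\cap B_n(0))$, $n=1,2,\dots$, are all differentiable. Their continuity at $t$ gives uniqueness. Over compact parts of $L$, the surface $\partial E_{t+\eta}$ is the graph of a positive function $u_\eta$ for small $\eta>0$. By differentiability and the Harnack inequality, $u_\eta/\eta$ is locally bounded. So it subconverges to a Jacobi field $J\geq0$.

Let $W$ be a Killing field whose speed on $\Si$ is less than $1$. Its flow for time $\eta$ maps $\ov{\Omega_t}$ into $\Omega_{t+\eta}$, and hence maps $E_t$ into $E_{t+\eta}$. Thus $J\geq\langle W,N\rangle$ for all such $W$. These fields span the tangent planes of $\Si$, and $L$ meets $\Si$ transversally. So $J\to\infty$ at infinity, and then $J>0$.

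\step{Step 3:} {\em The function $\omega$.}

If $u$ is a bounded Jacobi field, the maximum principle for $u/J$ gives $u=0$. Since $J>0$, we can solve $\J\omega_n=-1$ with zero boundary values on an exhaustion of $L$, and $\omega_n\geq0$. At infinity, $|A|^2-2$ tends to $2H^2-2<0$. So $\omega_n$ is bounded by a constant plus its maximum on a fixed compact set. These maxima are bounded, since otherwise normalizing $\omega_n$ would give a nonzero bounded Jacobi field. Take $\omega$ to be a limit of the $\omega_n$ plus a small positive constant.
\end{proof}

The function $\omega$ lifts to $\wt L$, and it gives the following maximum principle there.

\smallskip
\noindent $(**)$ \ {\em A Jacobi field $u$ on $\wt L$ which is bounded below is nonnegative.}
\smallskip

\noindent Indeed, suppose that $\mu=\inf u/\omega<0$. Then $u-\mu\omega\geq0$ has infimum $0$, and $\J(u-\mu\omega)$ is less than a negative constant. Comparison on balls of a fixed radius gives a positive lower bound for $u-\mu\omega$, a contradiction. By $(**)$, exhaustion with the barrier $\omega$, and Schauder estimates, $\J:C^{2,\alpha}(\wt L)\to C^{0,\alpha}(\wt L)$ is an isomorphism. These are the spaces of bounded functions for the induced hyperbolic metric.

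\subsection{Foliations with prescribed holonomy}

\begin{thm}\label{foliate}
Let $L$ be as in Lemma \ref{base}, and let $\Pi=\pi_1(L)$ act on $[0,1]$ by increasing homeomorphisms. Then the foliated bundle $(\wt L\times[0,1])/\Pi$ has a topological embedding in $\BHH$ which takes every leaf to a complete minimizing $H$-surface.
\end{thm}

\begin{proof}
Let $\Omega_\eta$ be the spherical $\eta$-neighborhood of $\Omega$. Identify a neighborhood of $\ov L$ in the closed ball with $\ov L\times(-\eta_0,\eta_0)$, so that $\partial\ov L\times\{\eta\}=\partial\Omega_\eta$ for $\eta\geq0$. Let $\sigma$ be a boundary defining function on $\ov L$. We consider graphs of functions
$$U=f+\sigma v$$
on the universal cover. Here $f$ is small in $C^3$ for the metric lifted from $\ov L$, and $v$ is small in $C^{2,\alpha}(\wt L)$.

\step{Step 1: Solving the equation.}
Write the hyperbolic metric as $g_{euc}/\kappa^2$. The hyperbolic mean curvature is $\kappa H_{euc}+\partial_N\kappa$. On the graph, $\kappa$ is $\sigma$ times a smooth positive function of $(x,U)$. Also $\partial U$ and $\sigma\partial^2U$ are controlled by the norms above. So the mean curvature is a smooth map of $(f,v)$ into $C^{0,\alpha}(\wt L)$.

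Its derivative in $v$ at $(0,0)$ is $\frac12\J(av)$, where $a=\sigma\langle\partial_\eta,N\rangle$ is smooth and positive on $\ov L$. By the implicit function theorem, for each small $f$ there is a unique small $v$ such that the graph of $U_f=f+\sigma v$ is an $H$-surface. Moreover, $v$ depends smoothly on $f$. The metric and the Jacobi operator of this graph are uniformly close to those of $\wt L$. So the graph is complete, and $(**)$ holds on it.

\step{Step 2:} {\em If $f<f'$ up to the boundary, then $U_f<U_{f'}$.}

Join $f$ to $f'$ linearly. The normal velocity of the solutions is a Jacobi field. It equals $(f'-f)/\sigma+\dot v$ times a function which lies between two positive constants. So it is bounded below, and it is not identically zero. By $(**)$ and the strong maximum principle, it is positive.

\step{Step 3: The foliation.}
Choose a smooth compactly supported $\chi\geq0$ on the universal cover of $\ov L$ with $\sum_g\chi(g^{-1}x)=1$. For small $\eta>0$ and $t\in[0,1]$, put
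$$f_t(x)=\eta\sum_{g\in\Pi}\chi(g^{-1}x)\,g^{-1}(t),\qquad U_t=U_{f_t}.$$
Then $\|f_t\|_{C^3}\leq C\eta$, $f_0=0$, $f_1=\eta$, and $f_{g(t)}(gx)=f_t(x)$. By uniqueness, $U_{g(t)}(gx)=U_t(x)$. By uniqueness and local compactness, $U_t$ is continuous in $t$. By Step 2, it is strictly increasing in $t$. So $(x,t)\mapsto(x,U_t(x))$ descends to a homeomorphism from the foliated bundle onto the region between $L$ and the graph $L_1$ of $U_1$.

\step{Step 4: The leaves are minimizing.}
Let $E_\eta$ be a minimizer for $\Omega_\eta$. As $\eta\to0$, the surfaces $\partial E_\eta$ and $L\times\{\eta\}$ have the same pointed limits. These are $L$ for bounded base points, by the unique minimizing property of $E$, and caps for divergent base points. So $\partial E_\eta$ is the graph of $\eta+\sigma v$ with $v$ small. By Step 1, $\partial E_\eta=L_1$.

Outside the foliated region, take the calibration which Lemma \ref{calexist} gives for $E\subset E_\eta$. Inside, take the unit normal field of the foliation. The Harnack inequality for the differences $U_{t'}-U_t$ shows that this field is locally Lipschitz (compare \cite{Sol}), and so its divergence is $-2H$. The normal traces agree along $L$ and $L_1$. Hence we have a calibration of $\BHH$ which calibrates every leaf, and Lemma \ref{calmin} applies.
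\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
The leaf through $t$ in Theorem \ref{foliate} is $\wt L/\mathrm{Stab}(t)$. It is not proper if the orbit of $t$ is infinite, and it is topologically embedded if $t$ is isolated in its orbit. So, given $S$, we need an action with an infinite orbit of isolated points whose stabilizer $\Lambda$ satisfies $\wt L/\Lambda\simeq S$.

Write $\Lambda\prec\Pi$ if every $K$ with $\Lambda\subsetneq K\subset\Pi$ has a nonzero homomorphism to $\BZ$ which vanishes on $\Lambda$. This holds for the group of a connected subgraph, by the argument in Step 1 of Lemma \ref{groups}. It also holds for the kernel of a homomorphism to $\BZ^2$. The relation is transitive. Indeed, if $\Lambda\prec\Pi'\prec\Pi$ and $K\not\subset\Pi'$, restrict to $K$ a homomorphism of $\langle K,\Pi'\rangle$ which vanishes on $\Pi'$.

Since $L$ has three boundary circles, it has a spine containing two petals $a,b$ in the cyclic order $a^+,a^-,b^+,b^-$. The $\BZ^2$-cover of these petals is the square grid. Two diagonally adjacent squares cross at their common vertex in this cyclic order, so they thicken to a torus with one hole. Join three distant such pairs by two paths. The resulting subgraph thickens to a surface of genus $3$ with one boundary circle. The cover of $L$ which belongs to its group is diffeomorphic to the interior of this surface. By Lemma \ref{groups} and transitivity, there is $\Lambda\prec\Pi$ of infinite index with $\wt L/\Lambda\simeq S$.

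Next we order the cosets of $\Lambda$ (compare \cite{ADS}). Let $K_0=\Pi$, and let $K_{i+1}$ be the kernel of a nonzero $\phi_i:K_i\to\BZ$ which vanishes on $\Lambda$. At limit ordinals, take intersections. This chain ends at $\Lambda$. If $g\Lambda\neq g'\Lambda$, there is a last $i$ with $g^{-1}g'\in K_i$, and we declare $g\Lambda<g'\Lambda$ if $\phi_i(g^{-1}g')>0$. This is a $\Pi$-invariant total order on the countable set $\Pi/\Lambda$.

Place disjoint open intervals of total length $1$ in $[0,1]$, one for each coset, in this order. The group $\Pi$ permutes them by increasing affine maps, and these extend to homeomorphisms of $[0,1]$. The midpoint of the interval of $\Lambda$ has stabilizer $\Lambda$ and is isolated in its orbit. The proof is complete.
\end{proof}

\section{Final Remarks}

The finiteness theorem of Hardt and Lin concerns currents of multiplicity one. There is no conflict with Theorem \ref{main}, since our surfaces approach $\Gamma$ along infinitely many sheets. Orientation is also essential. If the nonorientable competitors are allowed, two close sheets can be replaced by an annulus of smaller area, so sheets cannot accumulate.

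Corollary \ref{plane} shows that the properness theorem of \cite{Co1} needs an additional hypothesis when $\PI\Sigma$ denotes the limit set. Our plane is the universal cover of a surface $L$ with genus. A large ball meets it in a set which covers the compact core of $L$ with infinite degree. This set has a noncompact component, so arguments which cut the plane into compact disks along spheres do not apply to it. Soma's theorem \cite{So} is unaffected, as it asserts only that one proper plane exists.

Theorem \ref{foliate} also gives wilder examples. Let $\Pi$ act on $(0,1)\simeq\BR$ through two rationally independent translations. Then the closure of each interior leaf contains an open subset of $\BHH$. We do not know whether an embedded area minimizing surface can be dense in all of $\BHH$. We also do not know for which $H>0$ the analogue of Theorem \ref{main} holds. The third question in \cite[Section 6]{Co3}, on a bridge principle for all stable surfaces, is not addressed here.

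\section{Appendix: Helicoids and the Slow Twist}

In this section $H=0$, and we prove Lemma \ref{twist}. We use cylindrical coordinates about the vertical axis through $p$, in which the metric is
$$d\rho^2+\cosh^2\!\rho\,dt^2+\sinh^2\!\rho\,d\theta^2 .$$
On $\Si$, we have $\xi=e^{t+i\theta}$. For $k\geq0$, let $\psi=\theta-kt$. The double spiral $\Omega^k=\{0<\psi<\pi\}$ and the helicoid $P^k=\{\psi\in\pi\BZ\}$, which contains the axis, are invariant under the screw motions $(t,\theta)\mapsto(t+a,\theta+ka)$. The stability of helicoids was studied by Mori and by Wang, who found the critical pitch $k\approx2.18$ \cite{Wa}. We need to know that the helicoid is the unique minimizer all the way up to the loss of stability.

\begin{lem}\label{helicoid}
There is $k_*>0$ such that $P^k$ bounds the unique minimizer for $\Omega^k$ when $k\leq k_*$, and $P^k$ is unstable when $k>k_*$.
\end{lem}

\begin{proof}
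Put $y=\sinh2\rho$, $x=\cosh2\rho=\sqrt{1+y^2}$, and
$$\ell^2=\cosh^2\!\rho+k^2\sinh^2\!\rho=1+\tfrac12(1+k^2)(x-1).$$
The area of an invariant surface per unit of $t$ is half the length of its profile curve in the complete metric $(\ell/x)^2dy^2+y^2d\psi^2$ on the plane. So the invariant minimal surfaces correspond to geodesics. The radial geodesics give helicoids. By Clairaut's relation, a geodesic on which $\min y=c>0$ turns through the total angle $2\Psi(c)$, where
$$\Psi(c)=\int_c^\infty\frac{\ell}{x}\,\frac{c\,dy}{y\sqrt{y^2-c^2}}=\frac\pi2+c\,\Phi(c),\qquad \Phi(c)=\int_0^\infty\varphi\big(\sqrt{1+c^2+u^2}\,\big)\,du .$$
Here we substituted $y^2=c^2+u^2$, and
$$\varphi(x)=\frac{\ell/x-1}{x^2-1}=\frac{b-x}{q(x)},\qquad b=\frac{k^2-1}2,\qquad q(x)=x(x+1)(x+\ell).$$
The number $\Phi(0)$ is continuous and strictly increasing in $k$. It is negative for $k=0$, and it tends to $\infty$ with $k$. Let $k_*$ be the value at which it vanishes.

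Let $k\leq k_*$. We claim that $\Phi(c)<0$ for all $c>0$. This is clear if $b\leq1$, so let $b>1$. The function $\ell$ is increasing and concave in $x$. Hence
$$\mu(x)=\frac{q'}{xq}=\frac1x\Big(\frac1x+\frac1{x+1}+\frac{1+\ell'}{x+\ell}\Big)$$
is decreasing, and $\mu(x)-\mu(b)$ has the same sign as $\varphi(x)$. Therefore
$$\frac{\varphi'}{x}+\mu(b)\,\varphi=-\frac1{xq}-\big(\mu(x)-\mu(b)\big)\varphi<0 .$$
Integrating in $u$ gives $\Phi'(c)+\mu(b)\,c\,\Phi(c)<0$. So $e^{\mu(b)c^2/2}\Phi(c)$ is strictly decreasing, and the claim follows from $\Phi(0)\leq0$.

Thus $0<2\Psi(c)<\pi$, and no nonradial geodesic has both of its ends in the directions $\psi\in\pi\BZ$. Since $E^\pm(\Omega^k)$ are invariant, both are bounded by $P^k$.

Now let $k>k_*$. Differentiating the family of geodesics at $c=0$ gives the even Jacobi field
$$j(y)=1-y\int_0^y\varphi\big(\sqrt{1+u^2}\,\big)\,du$$
along a radial geodesic. Since $\Phi(0)>0$, it changes sign. So the geodesic has a compactly supported variation with negative second variation. Cutting off the corresponding invariant variation of $P^k$ outside a long interval of $t$ shows that $P^k$ is unstable.
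\end{proof}

\begin{proof}[Proof of Lemma \ref{twist}]
Fix a smooth function $0\leq\chi\leq1$ which is $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For $k>k_*$ and large $T$, define $\Theta$ by $\Theta'(t)=k\chi(t/T)$ and $\Theta=0$ for $t\geq2T$. Put
$$\Omega_{k,T}=\{0<\theta-\Theta(t)<\pi\},\qquad P_{k,T}=\{\theta-\Theta(t)\in\pi\BZ\}.$$
The boundary of $\Omega_{k,T}$ is straight near $0$ and near $\infty$, so it is a smooth Jordan curve, and (i) holds. The surface $P_{k,T}$ is a plane ruled by geodesics, and it lies in the convex hull of this curve. Let $\e<r/4$ be small.

\step{Step 1:} {\em For $k$ close to $k_*$ and all large $T$, the boundary of every minimizer for $\Omega_{k,T}$ is a normal graph over $P_{k,T}$ with $C^1$ norm at most $\e$.}

Let $k_j\to k_*$ and $T_j\to\infty$, and choose any base points in the convex hulls. Suppose first that their distance to the axis is bounded. After screw motions, the domains subconverge to some $\Omega^{k}$ with $k\leq k_*$, and the ruled surfaces converge to $P^k$. If instead the distance tends to $\infty$, the normalized domains subconverge to a half plane, and the ruled surfaces converge to the geodesic plane over its boundary.

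In both cases the limit surface bounds the unique minimizer, by Lemma \ref{helicoid} or Lemma \ref{facts}.i. So by Lemma \ref{facts}.iii, the boundaries of the minimizers converge smoothly to the same surface, with multiplicity one. This proves Step 1, and (ii) follows. We now fix such a $k>k_*$.

\step{Step 2:} {\em For large $T$, the point $p$ lies on the boundary of no minimizer.}

Let $\mathcal R$ be the rotation by $\pi$ about the axis. It exchanges $\Omega_{k,T}$ with its exterior. Suppose that $M_T$ bounds a minimizer and contains $p$. Then so does $\mathcal R(M_T)$, and the two surfaces coincide by Lemma \ref{decay}. So $\mathcal R$ exchanges the two sides of $M_T$, and $M_T$ contains the axis.

If this happens for arbitrarily large $T$, we get in the limit, after rotations, an area minimizing surface $M$. It is asymptotic to $\partial\Omega^k$, it contains the axis, and it is a small normal graph over $P^k$. On the half of $M$ near $\{\psi=0\}$, the function $\psi$ is small and extends continuously to the axis. By the convex hull property, $\psi\to0$ uniformly as $\rho\to\infty$.

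Suppose that $a=\sup\psi>0$ on this half. After applying screw motions and passing to a limit, we may assume that the supremum is attained. Then the half helicoid $\{\psi=a\}$ touches this half of $M$ from one side, either at an interior point or tangentially at a point of the axis. By the maximum principle or the Hopf boundary lemma, the two surfaces coincide. This contradicts $\psi\to0$. In the same way, $\inf\psi=0$. So $M=P^k$, which is unstable by Lemma \ref{helicoid}. This contradiction proves Step 2.

Let $\Omega_*=\Omega_{k,T}$ for a large $T$. The rotation $\mathcal R$ fixes $p$ and maps $E^-$ onto the complement of $\ov{E^+}$. So $p\in E^-$ holds if and only if $p\notin\ov{E^+}$, and since $E^-\subset E^+$, neither holds. Together with Step 2, this gives (iii).
\end{proof}

\end{document}
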